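\documentclass[12pt]{amsart}

\usepackage{amssymb, hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SLd}{\mathrm{SL}_d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\volh}{\operatorname{vol}_{\mathrm{hyp}}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}

\title[Volume bounds for intertwiners]{Volume bounds for the $\SLd$--intertwiners \\ of a surface diffeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

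\begin{document}

\maketitle

\begin{abstract}
At a root of unity, the quantum trace attaches a representation of the $\SLd$--skein algebra of a punctured surface to a generic local system. A diffeomorphism fixing the local system acts on this representation by an intertwiner. For $d=2$, Bonahon, Wong and Yang conjectured that the trace of this operator grows exponentially, at a rate given by the hyperbolic volume of the mapping torus. In every genus and for every $d$, we prove a lower bound of this type for the norm of the intertwiner, and for its trace twisted by finitely many fixed monomials. The rate is $\frac{d^3-d}6$ times the volume of an angle structure on a layered triangulation. This volume can be taken to be the hyperbolic volume when the triangulation is geometric, and to be positive for every pseudo-Anosov diffeomorphism whose singularities are at the punctures. The proof replaces saddle point analysis by an exact identity between sums at roots of unity and integrals of quantum dilogarithms.
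\end{abstract}

Let $S$ be an oriented punctured surface. When the quantum parameter $q$ is a root of unity, the $\SLd$--skein algebra of $S$ has a large center. Bonahon and Higgins \cite{BH} constructed central elements by threading polynomials along links, extending the case $d=2$ of \cite{BW}, and Kim, L\^e and Wang \cite{KLW} identified them with the image of a Frobenius homomorphism. The values of these elements attach a flat $\SLd$--local system to a representation of the skein algebra. One of the main uses of this correspondence is the construction of invariants. A diffeomorphism $\phi$ of $S$ that fixes the local system acts on the representation, and this action is expected to reflect the geometry of the mapping torus $M_\phi$.

Take $q=e^{2\pi i/n}$ with $n$ odd. The representations that we consider come from the Fock--Goncharov quantum torus of $S$, with generators $X_j$, to which the skein algebra is mapped by the quantum trace of \cite{LY}. A $\phi$--invariant character gives a representation space $V_n$, whose dimension is a fixed power of $n$, and an \emph{intertwiner} $\Lambda_n\colon V_n\to V_n$ normalized by $|\det \Lambda_n|=1$; see \S \ref{sect:Tori}. For $d=2$ this operator was introduced by Bonahon and Liu \cite{BL}. Bonahon, Wong and Yang \cite{BWY1} conjectured that, when $\phi$ is pseudo-Anosov,
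\begin{equation}
\label{eq:BWY}
\lim_{n\to\infty} \frac{4\pi}n \log |\Tr \Lambda_n| = \volh (M_\phi).
\end{equation}
The cases of \eqref{eq:BWY} treated in the literature concern the once-punctured torus and the four-punctured sphere \cite{BWY2, Pan, PW}. See also \cite{GY, BBA} for the closely related quantum hyperbolic invariants. The trace is an oscillating sum over $(\Z/n)^N$, and these works bound it from below by finding its dominant saddle points and estimating all the other contributions.

The purpose of this article is to obtain lower bounds without such an analysis, for surfaces of any genus and for all $d$. We describe $\phi$ by a sequence of flips of ideal triangulations of $S$, which can be viewed as a layered ideal triangulation of $M_\phi$. An \emph{angle structure} $\alpha$ assigns to each of its tetrahedra the dihedral angles of a possibly flat ideal hyperbolic tetrahedron, subject to linear conditions given in \S \ref{sect:Angles}. Its volume $\vol(\alpha)$ is the sum of the volumes of these tetrahedra, and $\alpha$ is \emph{positive} if no angle is zero. From now on, $n$ ranges over the odd primes.

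\begin{thm}
\label{thm:Norm}
Let $\phi$ be described by a sequence of flips with an angle structure $\alpha$, and let $\Lambda_n$ be its $\SLd$--intertwiner at any invariant character. Endow the spaces $V_n$ with any norms for which the operator norms of the generators $X_j^{\pm1}$ remain bounded as $n\to\infty$. Then
$$
\liminf_{n\to\infty} \frac{4\pi}n \log \|\Lambda_n\| \geq \frac{d^3-d}6 \vol(\alpha).
$$
\end{thm}

The freedom in the choice of norms matters. The space $V_n$ has a preferred Hilbert norm, for which a single flip is already exponentially large. The content of Theorem~\ref{thm:Norm} is that the growth survives under iteration of $\phi$, and therefore cannot be removed by changing norms. Note also that the character need not be related to the hyperbolic metric.

The theorem comes from an estimate for traces. Each monomial $X^v$ acts on $V_n$ by a multiple of a unitary operator $U^v$. This operator depends only on $v$ modulo $n$, and is thus also defined for rational exponents $v$.

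\begin{thm}
\label{thm:Trace}
If in addition $\alpha$ is positive, there exist a finite set $\mathcal V$ of rational exponents and a constant $C$ such that, for every large prime $n$,
$$
\max_{v\in\mathcal V} \big| \Tr (U^v \Lambda_n) \big| \geq n^{-C} \exp \Big( \frac n{4\pi}\, \frac{d^3-d}6 \vol(\alpha) \Big).
$$
\end{thm}

A layered triangulation is \emph{geometric} if the complete hyperbolic metric of $M_\phi$ is obtained by gluing non-flat ideal tetrahedra according to it. This is the case for the standard triangulations of all hyperbolic once-punctured torus bundles \cite{Gue1}.

\begin{cor}
\label{cor:Main}
Let $\phi$ be pseudo-Anosov, and let $d\geq2$.
\begin{enumerate}
\item If the layered triangulation is geometric, Theorems~{\upshape\ref{thm:Norm}} and {\upshape\ref{thm:Trace}} hold with $\volh(M_\phi)$ in place of $\vol(\alpha)$.
\item If, moreover, its tetrahedra are regular, as for the figure-eight knot complement, then for the Hilbert norm and every $k\geq1$
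$$
\lim_{n\to\infty} \frac{4\pi}n \log \|\Lambda_n^k\| = k\,\frac{d^3-d}6 \volh(M_\phi).
$$
\item If the invariant foliations of $\phi$ have no singularities other than the punctures, both theorems apply to Agol's sequence of flips, with $\vol(\alpha)>0$. In particular $\Lambda_n$ grows exponentially.
\end{enumerate}
\end{cor}

Every pseudo-Anosov diffeomorphism satisfies the hypothesis of (3) once its singularities are punctured. The corresponding triangulations are generically not geometric \cite{FTW}.

These results fall short of \eqref{eq:BWY}. We do not show that one can take $v=0$ in Theorem~\ref{thm:Trace}, we have a matching upper bound only in Case (2), and for a non-geometric triangulation our rate is the volume of an angle structure rather than that of $M_\phi$.

The main step is Proposition~\ref{prop:Reciprocity}. It is an identity
$$
\sum_j (\text{finite sum})_j \cdot (\text{integral})_j = \text{an explicit number that is not small},
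$$
whose number of terms is independent of $n$. The integrals are of the kind occurring in the Teichm\"uller TQFT of Andersen and Kashaev \cite{AK}. As in that theory, an angle structure bounds them from above by an exponentially small quantity. One of the finite sums must therefore be exponentially large, and Lemma~\ref{lem:Clearing} expresses these sums in terms of $\Lambda_n$. The identity is modeled on the twisted period relations of Cho and Matsumoto \cite{CM}. Other exact relations between such sums and integrals appear in \cite{GK, GZ}.

\section{Quantum tori and intertwiners}
\label{sect:Tori}

The surface $S$ is connected, of finite type and without boundary, with at least one puncture and negative Euler characteristic. Ideal triangulations are assumed to have no self-folded triangles. The prime $n$ is tacitly large, $q=e^{2\pi i/n}$ and $\zeta=q^2$. A rational exponent of an $n$--th root of unity is always read modulo $n$. Constants $C$ and $O(\cdot)$ are independent of $n$, and $\doteq$ denotes equality up to a factor of modulus $1$.

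\subsection{Flips and mutations}
\label{sect:Flips}

We recall the constructions of Fock and Goncharov \cite{FG1, FG2}; see also \cite{DGG}. Given an ideal triangulation, mark in each triangle the points $m\in\N^3$ with $m_1+m_2+m_3=d$. The marked points other than the punctures form a set $I$. They are the vertices of a quiver, with antisymmetric matrix $(\epsilon_{jk})$.

A vertex $m$ in the interior of a triangle has the three neighbors $m+(1,-1,0)$, $m+(0,1,-1)$, $m+(-1,0,1)$ with one sign of $\epsilon$, and the three opposite neighbors with the other sign. For a vertex on an edge, regard this edge as the diagonal $13$ of a quadrilateral with corners $1,2,3,4$, and use coordinates in $\N^4$. Let $m^{ij}$ be obtained from $m$ by adding $1$ to the coordinates $i$ and $j$. Then the vertex $k=m^{13}$ has the neighbors
\begin{equation}
\label{eq:Neighbors}
j=m^{12},\ m^{34} \ \text{ with } \epsilon_{jk}=1, \qquad j=m^{23},\ m^{14} \ \text{ with } \epsilon_{jk}=-1.
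\end{equation}
Points that coincide in $S$ are counted with multiplicity.

Let $\Xi=\Z^I$, with basis $(e_j)$ and form $\pair{e_j}{e_k}=\epsilon_{jk}$. The \emph{quantum torus} has a basis of monomials $X^u$, $u\in\Xi$, with $X^uX^v=q^{\pair uv}X^{u+v}$. Its generators are the $X_j=X^{e_j}$. For $a\in\Z$, define $(Z)_a$ by $(Z)_0=1$ and $(Z)_{a+1}=(Z)_a(1+q^{2a+1}Z)$. The \emph{mutation} at a vertex $k$ replaces the basis of $\Xi$ by
$$
e_k'=-e_k, \qquad e_j'=e_j+[\epsilon_{jk}]_+e_k \quad (j\neq k),
$$
where $[x]_+=\max(x,0)$. It changes quantum coordinates by the automorphism
$$
\mu(X^u)=X^u\,(X^{e_k})_{\pair{e_k}u}
$$
of the skew field of fractions.

The flip from the diagonal $13$ to the diagonal $24$ is a composition of $\frac{d^3-d}6$ mutations, one for each $m\in\N^4$ with coordinate sum $d-2$. This mutation replaces the vertex $m^{13}$ by $m^{24}$, and when it is performed the neighbors of $m^{13}$ are given by \eqref{eq:Neighbors}.

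Now let $\phi$ be an orientation-preserving diffeomorphism of $S$, and fix a sequence of flips from a triangulation $\tau$ to $\phi(\tau)$. It gives $N$ mutations $\mu_1,\dots,\mu_N$. Let $c_t\in\Xi$ be the basis vector at which the $t$--th mutation is performed. Let $L$ be the automorphism of $\Xi$ sending $e_j$ to the vector of the last basis indexed by $\phi(j)$; it preserves the form. The action of $\phi$ on the skew field is
$$
\phi_*(X^u)=\mu_1\circ\mu_2\circ\dots\circ\mu_N(X^{Lu}).
$$

\subsection{The intertwiner}
\label{sect:Intertwiner}

Let $\Xi_0$ be the kernel of the form, and set $\Omega=\Xi/\Xi_0$. We keep the same notation for the images of vectors in $\Omega$, and for the automorphism induced by $L$. For $n$ large, the form is nondegenerate on $\Omega/n\Omega$. There is then a Hilbert space $V=V_n$ of dimension $n^{\frac12\operatorname{rank}\Omega}$, with unitary operators $U^u$ indexed by $u\in\Omega/n\Omega$, such that
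$$
U^uU^v=q^{\pair uv}U^{u+v}.
$$
These operators form an orthogonal basis of $\operatorname{End}V$. There is also a unitary operator $\widehat L$ with $\widehat LU^u\widehat L^{-1}=U^{Lu}$.

Each homomorphism $Y\colon\Xi\to\C^*$ gives an irreducible representation $\rho_Y(X^u)=Y(u)U^u$. Conjugating it by $U^g$ multiplies $Y(u)$ by $\zeta^{\pair gu}$.

For a homomorphism $\chi\colon\Xi\to\C^*$, the classical mutation formulas read
$$
\chi_0=\chi,\qquad x_t=\chi_{t-1}(c_t),\qquad \chi_t(u)=\chi_{t-1}(u)(1+x_t)^{\pair{c_t}u}.
$$
By an \emph{invariant character} we mean a point $\chi$ such that no $x_t$ equals $-1$ and $\chi_N\circ L=\chi$, together with a logarithm $\ell\colon\Xi\to\C$ of $\chi$ whose restriction to $\Xi_0$ is $L$--invariant. The point $\chi$ describes a framed local system fixed by $\phi$, and $\ell|_{\Xi_0}$ encodes the puncture weights of \cite{BWY1}. For pseudo-Anosov $\phi$, the basic example is the hyperbolic holonomy of $M_\phi$, composed with the irreducible representation $\mathrm{SL}_2\to\SLd$.

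Set $\rho=\rho_{\exp(\ell/n)}$. Through the quantum trace \cite{LY} it is a representation of the skein algebra, in which the central elements of \cite{BH} act by scalars \cite{KLW}; we will only use the quantum torus. The \emph{intertwiner} $\Lambda=\Lambda_n$ is defined up to $\doteq$ by
$$
\rho\big(\phi_*(X^u)\big)=\Lambda\,\rho(X^u)\,\Lambda^{-1},\qquad |\det\Lambda|=1,
$$
where the left-hand side is evaluated one mutation at a time. Its existence follows from the next lemma.

Let $y$ and $w$ be nonzero numbers with $w^n=1+y^n$. The \emph{cyclic quantum dilogarithm} $f=f_{y,w}$ of \cite{FK} is the function on the $n$--th roots of unity determined up to $\doteq$ by
\begin{equation}
\label{eq:Cyclic}
w\,f(\zeta Z)=(1+qyZ)\,f(Z),\qquad \prod_Z|f(Z)|=1.
\end{equation}
Thus $f(\zeta^aZ)=w^{-a}(yZ)_a\,f(Z)$ for every $a\in\Z$.

\begin{lem}
\label{lem:Factorization}
Conjugate $\rho$ by some $U^g$ to a representation $\rho_{Y_0}$. Choose $n$--th roots $w_t$ of the numbers $1+x_t$, and set
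$$
y_t=Y_{t-1}(c_t),\qquad Y_t(u)=Y_{t-1}(u)\,w_t^{\pair{c_t}u},\qquad f_t=f_{y_t,w_t}.
$$
Then $Y_N(Lu)=\zeta^{\pair{v_0}u}Y_0(u)$ for some $v_0\in\Omega/n\Omega$, and the intertwiner of $\rho_{Y_0}$ is
$$
\Lambda\doteq\Psi\,\widehat L\,U^{v_0},\qquad\text{where}\quad \Psi=f_1(U^{c_1})f_2(U^{c_2})\cdots f_N(U^{c_N}).
$$
\end{lem}

\begin{proof}
We have $Y_t^n=\chi_t$, and in particular $y_t^n=x_t$. For any function $f$,
\begin{equation}
\label{eq:Commute}
f(U^c)\,U^u=U^u\,f(\zeta^{\pair cu}U^c).
\end{equation}
Together with \eqref{eq:Cyclic}, this gives
$$
\rho_{Y_{t-1}}\big(\mu_t(X^u)\big)=f_t(U^{c_t})\,\rho_{Y_t}(X^u)\,f_t(U^{c_t})^{-1}.
$$
The homomorphism $u\mapsto Y_N(Lu)/Y_0(u)$ takes its values in the $n$--th roots of unity and is trivial on $\Xi_0$. This provides $v_0$, and $\widehat LU^{v_0}$ conjugates $\rho_{Y_0}(X^u)$ to $\rho_{Y_N}(X^{Lu})$.

Finally, $c_t\neq0$ in $\Omega/n\Omega$ by \eqref{eq:Neighbors}. All $n$--th roots of unity then occur in the spectrum of $U^{c_t}$ with the same multiplicity, so that $|\det f_t(U^{c_t})|=1$.
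\end{proof}

\section{Angle structures}
\label{sect:Angles}

Let $\alpha$ be a real function on the edges of the successive triangulations. Each flip is regarded as creating a new edge. For an edge $e=13$ of one of these triangulations, in the notation of \eqref{eq:Neighbors}, call
$$
\theta=\alpha_{12}+\alpha_{34}-\alpha_{23}-\alpha_{14}
$$
the \emph{shear} of $\alpha$ at $e$. If $e$ is flipped, also set
$$
\eta=\alpha_{12}+\alpha_{34}-\alpha_{13}-\alpha_{24}.
$$
We say that $\alpha$ is an \emph{angle structure} if $0\leq\eta\leq\theta\leq\pi$ at each flip, and if $\phi$ carries the shears of $\tau$ to those of $\phi(\tau)$. It is \emph{positive} if all these inequalities are strict.

Let $\vol(\theta,\eta)$ be the volume of the ideal tetrahedron with dihedral angles $\eta$, $\theta-\eta$, $\pi-\theta$, and let $\vol(\alpha)$ be the sum of these volumes over all flips. As the proof of Lemma~\ref{lem:Geometric} shows, this is a way to write the usual angle structures on the layered triangulation that have no rotation along the boundary of the fiber.

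\begin{lem}
\label{lem:Lift}
Let $\alpha$ be an angle structure, and let $(\theta_t,\eta_t)$ be the angles of the flip to which the $t$--th mutation belongs. There are vectors $\alpha_0,\dots,\alpha_N\in\Xi\otimes\R$ such that
$$
\alpha_t=\alpha_{t-1}+\eta_tc_t,\qquad \pair{\alpha_{t-1}}{c_t}=\theta_t,\qquad \pair{\alpha_N}{Lu}=\pair{\alpha_0}u \ \text{ for all } u.
$$
\end{lem}

\begin{proof}
To a point $m$ in a triangle or in a flip, assign $\widehat\alpha(m)=\sum_{i<j}m_im_j\alpha_{ij}$. These assignments agree on common faces. Let $\alpha_t$ have the coordinates $\widehat\alpha$ in the $t$--th basis of $\Xi$. Since $\widehat\alpha$ is quadratic,
$$
\widehat\alpha(m^{ij})+\widehat\alpha(m^{kl})-\alpha_{ij}-\alpha_{kl}
$$
is the same for the three partitions $\{i,j\}\sqcup\{k,l\}$ of $\{1,2,3,4\}$. Consider the $t$--th mutation, at the vertex $m^{13}$. By \eqref{eq:Neighbors} and the formula for the change of basis,
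\begin{align*}
\pair{\alpha_{t-1}}{c_t}&=\widehat\alpha(m^{12})+\widehat\alpha(m^{34})-\widehat\alpha(m^{23})-\widehat\alpha(m^{14})=\theta_t,\\
\alpha_t-\alpha_{t-1}&=\big(\widehat\alpha(m^{12})+\widehat\alpha(m^{34})-\widehat\alpha(m^{13})-\widehat\alpha(m^{24})\big)c_t=\eta_tc_t.
\end{align*}

In the same way, $\pair{\alpha_0}{e_j}$ is the shear of $\alpha$ at $e$ when the vertex $j$ lies on an edge $e$ of $\tau$. It is zero when $j$ is in the interior of a triangle, because $\widehat\alpha(m+\delta)-\widehat\alpha(m-\delta)$ is linear in $\delta$, and the three vectors $\delta$ involved have sum zero. The same description holds for $\alpha_N$ in the last basis, which proves the third property.
\end{proof}

For $d=2$, this computation also shows how the shears of an arbitrary function $\alpha$ change under a flip. The new diagonal has shear $-\theta$. The shears of the sides $12$ and $34$ increase by $\theta-\eta$, and those of the sides $23$ and $14$ increase by $\eta$.

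\begin{lem}
\label{lem:Geometric}
If the layered triangulation is geometric, it has a positive angle structure with $\vol(\alpha)=\volh(M_\phi)$.
\end{lem}

\begin{proof}
Work in the infinite cyclic cover of $M_\phi$. For an edge $e$ of a layer, let $\vartheta(e)+\pi$ be the total dihedral angle at $e$ below this layer. The function $\vartheta$ is periodic under $\phi$.

Consider a tetrahedron with angle $\pi-\theta$ at its two diagonals, $\theta-\eta$ at the sides $12$ and $34$, and $\eta$ at the other two sides. The angles around an edge have sum $2\pi$, so $\vartheta=\theta$ at the old diagonal. Also, $\vartheta$ changes across the tetrahedron by the rule for shears stated above.

The sum of $\vartheta$ over the edge ends at a puncture is the total turning of an essential simple closed curve in a Euclidean cylinder, and is therefore zero. For $d=2$, the vectors counting the edge ends at each puncture span the kernel of $(\epsilon_{jk})$; see \cite{BL}. On $\tau$, the function $\vartheta$ is consequently the shear of some function $\alpha$. Extend $\alpha$ to each new edge so that $\eta$ takes the required value. By induction, the shears of $\alpha$ are given by $\vartheta$ on every layer.
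\end{proof}

The triangulations in the next lemma are known to admit positive angle structures \cite{HRST, FuG}. Since we need one without rotation, we give a direct construction.

\begin{lem}
\label{lem:Veering}
If $\phi$ is pseudo-Anosov with no singularities other than the punctures, then Agol's sequence of flips has a positive angle structure.
\end{lem}

\begin{proof}
The invariant foliations define a flat structure with oriented local coordinates $(x,y)$. In these coordinates $\phi$ is affine and preserves the quadratic form $xy$. We use the description of Agol's sequence \cite{Ag} given in \cite{Gue2}. The edges are saddle connections, and the four corners $p_1,p_2,p_3,p_4$ of each flip lie in the interiors of the left, top, right and bottom sides of a rectangle. No triangle is self-folded, because the cone angles are at least $\pi$.

For an edge with displacement $(x,y)$, set $\beta=xy$. Writing $(x,y)*(x',y')=xy'+x'y$, we find
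\begin{align*}
\beta_{13}+\beta_{24}-\beta_{12}-\beta_{34}&=(p_1-p_4)*(p_2-p_3)<0,\\
\beta_{13}+\beta_{24}-\beta_{23}-\beta_{14}&=(p_1-p_2)*(p_4-p_3)>0.
\end{align*}
Indeed, both vectors in the first line point up and to the left, and both vectors in the second line point down and to the left.

All flips have the same position with respect to the orientation of $S$. The present labeling of the corners therefore agrees with that of \eqref{eq:Neighbors} at every flip, or is opposite to it at every flip. Accordingly, a small positive or negative multiple of $\beta$ satisfies $0<\eta<\theta<\pi$ at each flip. It is $\phi$--invariant.
\end{proof}

\section{Quantum dilogarithms}
\label{sect:Dilog}

Fix $x\in\C-\{0,-1\}$ and real numbers $\theta$, $\eta$. By \emph{roots of $x$ with angles $(\theta,\eta)$} we mean numbers $y$, $w$, depending on $n$, such that
$$
y^n=x,\qquad w^n=1+x,\qquad y=e^{i\theta+O(1/n)},\qquad w=e^{i\eta+O(1/n)}.
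$$
Expand $f_{y,w}(Z)=\sum_{k\in\Z/n}h(k)Z^k$. Then \eqref{eq:Cyclic} becomes
\begin{equation}
\label{eq:Recursion}
h(k+1)=\frac{qy}{w\zeta^{k+1}-1}\,h(k).
\end{equation}
The denominator does not vanish, since $w^n\neq1$. Let $\Cl(s)=\operatorname{Im}\Li(e^{is})$. The extreme values of this function are $\pm v_3$, where $v_3$ is the volume of the regular ideal tetrahedron.

\begin{lem}
\label{lem:Size}
For roots with angles $(\theta,\eta)$,
$$
\log\max|f_{y,w}|=\frac n{4\pi}v_3+O(\log n),\qquad \log|h(0)|=\frac n{4\pi}\Cl(\eta)+O(\log n).
$$
\end{lem}

\begin{proof}
Suppose that $p^n$ is a fixed number different from $0$ and $1$. The points $p\zeta^j$ are within $O(1/n)$ of the unit circle, and at distance at least $1/(Cn)$ from $1$. Since $\Cl'(s)=-\log|1-e^{is}|$, comparison with an integral gives, for $0\leq k\leq n$,
$$
\sum_{j=1}^k\log|1-p\zeta^j|=\frac n{4\pi}\Big(\Cl(\arg p)-\Cl(\arg p\zeta^k)\Big)+O(\log n).
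$$
By \eqref{eq:Cyclic} and \eqref{eq:Recursion}, there are consequently numbers $A_n$ and $B_n$ with
\begin{align*}
\log|f_{y,w}(Z)|&=A_n-\frac n{4\pi}\Cl\big(\arg(-yZ)\big)+O(\log n),\\
\log|h(k)|&=B_n+\frac n{4\pi}\Cl(\arg w\zeta^k)+O(\log n).
\end{align*}
The mean of $\Cl$ over $n$ equally spaced angles is $O(n^{-2})$, so the normalization in \eqref{eq:Cyclic} gives $A_n=O(\log n)$. By Parseval's identity, $\max|h|$ and $\max|f_{y,w}|$ agree up to a power of $n$. Hence $B_n=O(\log n)$.
\end{proof}

\begin{lem}
\label{lem:Interpolation}
Suppose that $0<\eta<\theta<\pi$. Then $h$ extends from $\Z$ to a meromorphic function on $\C$ satisfying \eqref{eq:Recursion}, with $\zeta^k$ read as $e^{4\pi ik/n}$, and with the following properties.
\begin{enumerate}
\item Let $k=k_0-\frac{in}{4\pi}\xi$, with $\xi\in\R$ and with $k_0$ in a fixed bounded subset of $\R$. For $n$ large, $h$ has no zero or pole at $k$, and
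$$
\log|h(k)^{-1}|=\frac n{4\pi}G(\xi)+O(|\xi|+\log n).
$$
Here $G$ is a concave function with maximum $-\vol(\theta,\eta)$, which tends linearly to $-\infty$ in both directions.
\item For $k\in\frac12+\Z$, we have $h(k+\frac n2)=\omega\,h(k)$. The number $\omega\neq0$ is independent of $k$, belongs to a finite set independent of $n$, and satisfies $\omega^2\neq1$.
\item Replacing $y$ by $qy$ changes $\omega$ to $-\omega$. Replacing $w$ by $qw$ changes $\omega$ to $\omega^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Faddeev's quantum dilogarithm with parameter $2/n$, in the normalization of \cite[\S4]{FG2}:
$$
\Phi(z)=\exp\bigg(-\frac14\int_{\R+i0}\frac{e^{-ipz}}{\sinh(\pi p)\sinh(2\pi p/n)}\,\frac{dp}p\bigg).
$$
It is holomorphic without zeros for $|\operatorname{Im}z|<\pi$, and extends meromorphically to $\C$ with
$$
\Phi\big(z+\tfrac{4\pi i}n\big)=(1+qe^z)\Phi(z),\qquad \Phi(z+2\pi i)=(1+i^ne^{nz/2})\Phi(z).
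$$
Replacing $\sinh(2\pi p/n)$ by $2\pi p/n$ in the integral gives the classical estimate
$$
\log\Phi(z)=-\frac n{4\pi i}\Li(-e^z)+O(1+|z|),
$$
uniformly on each strip $|\operatorname{Im}z|\leq\pi-\delta$ with $\delta>0$.

Let $z=i(\eta-\pi)+O(1/n)$ and $\beta=i(\theta-\pi)+O(1/n)$ be logarithms of $-qw$ and $-qy$, respectively. Set
$$
h(k)=h(0)\,\Phi(z)\,\frac{e^{\beta k}}{\Phi(z+4\pi ik/n)}.
$$
This function satisfies \eqref{eq:Recursion}, and therefore has the correct values on $\Z$. By Lemma~\ref{lem:Size}, $\log|h(0)\Phi(z)|=O(\log n)$. The estimate in (1) follows, with
$$
G(\xi)=-\operatorname{Im}\Li(e^{\xi+i\eta})+(\pi-\theta)\xi.
$$
The derivative $G'(\xi)=\arg(1-e^{\xi+i\eta})+\pi-\theta$ decreases from $\pi-\theta>0$ to $\eta-\theta<0$. At its zero, the point $W=e^{\xi+i\eta}$ is such that the triangle $0,1,W$ has angles $\eta$, $\pi-\theta$, $\theta-\eta$. There
$$
-G=\operatorname{Im}\Li(W)+\arg(1-W)\log|W|,
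$$
which is the Bloch--Wigner formula for $\vol(\theta,\eta)$.

For $k\in\frac12+\Z$, the second functional equation of $\Phi$ gives
$$
\omega=\frac{e^{n\beta/2}}{1-s},\qquad\text{where } s=i^ne^{nz/2}.
$$
Here $s^2=1+x$ and $e^{n\beta}=-x$, so that $\omega^2=(1+s)/(1-s)$. Since $s\neq0,\pm1$, this proves (2). The two substitutions in (3) change the signs of $e^{n\beta/2}$ and of $s$, respectively.
\end{proof}

From here to the end of \S \ref{sect:Reciprocity}, we forget the surface. The data are a lattice $\Omega$ with a nondegenerate integral antisymmetric form, an automorphism $L$ preserving the form, vectors $c_1,\dots,c_N\in\Omega$, and roots $(y_t,w_t)$ of fixed numbers $x_t$ with angles $(\theta_t,\eta_t)$. The operators $U^u$ and $\widehat L$ are as in \S \ref{sect:Intertwiner}. Write $f_t$, $h_t$, $G_t$, $\omega_t$ for the objects associated to $(y_t,w_t)$.

For $a,b\in\Z^N$, consider the product, taken in increasing order of $t$,
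$$
\Psi(a,b)=\prod_{t=1}^NU^{b_tc_t}f_t(\zeta^{a_t}U^{c_t}),
$$
and let $\Psi=\Psi(0,0)$. Up to $\doteq$, the operator $\Psi(a,b)$ is the product $\Psi$ associated to the roots $(\zeta^{a_t}y_t,\zeta^{-b_t}w_t)$. In general it can be exponentially larger than $\Psi$, even for bounded $a$ and $b$. This does not happen if $a$ is sufficiently positive.

\begin{lem}
\label{lem:Clearing}
For every $B>0$, there exist $a^0\in\Z^N$ with entries at least $2$, and a constant $C$, with the following property. If $M\geq1$ is an integer, $|a-Ma^0|\leq BM$ and $|b|\leq BM$ for the supremum norm, then
$$
\Psi(a,b)=\sum_{v\in\Omega,\ |v|\leq CM}\nu_v\,U^v\Psi\qquad\text{with}\qquad\sum_v|\nu_v|\leq C^M.
$$
\end{lem}

\begin{proof}
We prove the statement for the product of the factors $t,t+1,\dots,N$, by descending induction on $t$. Suppose that $a^0_{t+1},\dots,a^0_N$ have been chosen, so that the exponents $v$ occurring for the last $N-t$ factors satisfy $|v|\leq C'M$. By \eqref{eq:Commute},
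$$
f_t(\zeta^{a_t}U^{c_t})\,U^v=U^v\,w_t^{-m}(y_tU^{c_t})_m\,f_t(U^{c_t}),\qquad\text{where } m=a_t+\pair{c_t}v.
$$
If $a^0_t$ is large enough, then $0\leq m\leq C''M$ for all these $v$. The factor $w_t^{-m}(y_tU^{c_t})_m$ is then a polynomial of degree $m$ in $U^{c_t}$. The moduli of its coefficients have sum at most $3^m$, because $|y_t|$ and $|w_t|$ tend to $1$. Multiplying by $U^{b_tc_t}$ completes the induction.
\end{proof}

\section{A reciprocity formula}
\label{sect:Reciprocity}

Throughout this section, we assume that $0<\eta_t<\theta_t<\pi$ for every $t$. Our goal is the following estimate.

\begin{thm}
\label{thm:Product}
There exist a finite set $\mathcal V\subset\Omega\otimes\Q$ and a constant $C$ such that, for every large prime $n$,
$$
\max_{v\in\mathcal V}\big|\Tr(U^v\Psi\widehat L)\big|\geq n^{-C}\exp\Big(\frac n{4\pi}\sum_{t=1}^N\vol(\theta_t,\eta_t)\Big).
$$
\end{thm}

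\subsection{Traces as finite sums}

Let $E=(L-1)(\Omega\otimes\Q)$. For $u=Lp-p$ in $E$, set $\sigma(u)=\pair p{Lp}$. This number is unchanged when an $L$--invariant vector is added to $p$, so $\sigma$ is a rational quadratic form on $E$.

\begin{lem}
\label{lem:Weil}
If $u$ lies in $(L-1)(\Omega/n\Omega)$, then $\Tr(U^u\widehat L)=q^{\sigma(u)}\Tr\widehat L$. Otherwise $\Tr(U^u\widehat L)=0$. In addition, $|\Tr\widehat L|\geq1$.
\end{lem}

\begin{proof}
The first formula is obtained by taking the trace of $\widehat L=U^{Lp}\widehat LU^{-p}$. If $u$ is not in the image of $L-1$, there is an $L$--invariant $p\in\Omega/n\Omega$ with $\pair pu\neq0$. Conjugation by $U^p$ then multiplies $U^u\widehat L$ by $\zeta^{\pair pu}\neq1$, so the trace vanishes. Finally, $\sum_u|\Tr(U^u\widehat L)|^2=(\dim V)^2$, and this sum has $(\dim V)^2$ terms.
\end{proof}

For $k\in\Z^N$, we have $U^{k_1c_1}\cdots U^{k_Nc_N}=q^{Q_0(k)}U^{u(k)}$, where
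$$
u(k)=\sum_tk_tc_t,\qquad Q_0(k)=\sum_{s<t}\pair{c_s}{c_t}k_sk_t.
$$
Let $\Gamma_1\subset\Z^N$ be the kernel of $u$, and choose a splitting
$$
\{k\in\Z^N:u(k)\in E\}=\Gamma_1\oplus\Gamma_2.
$$
On this lattice consider $Q=Q_0+\sigma\circ u$. The symmetric bilinear form $B$ with $B(k,k)=Q(k)$ is
$$
B(k',k)=\sum_{s<t}\pair{c_s}{c_t}k'_sk_t-\tfrac12\pair{u(k')}{u(k)}+\sigma\big(u(k'),u(k)\big).
$$
Fix a sufficiently divisible multiple $D$ of $4$, and set $\Gamma=\Gamma_1\oplus D\Gamma_2$. Then:
\begin{enumerate}
\item[(a)] the form $B$ is integer-valued on $\Gamma$;
\item[(b)] $Q(\kappa+\gamma)\equiv Q_0(\kappa)$ modulo $4$, for $\kappa\in\Gamma_1$ and $\gamma\in D\Gamma_2$;
\item[(c)] every $\lambda\in\Gamma^*=\operatorname{Hom}(\Gamma,\Z)$ can be written as $\lambda(k)=a\cdot k+\pair g{u(k)}$, with $a\in\Z^N$ and $g\in\Omega\otimes\Q$.
\end{enumerate}
For (c), use the fact that $\Gamma_1$ is primitive in $\Z^N$ to choose $a$ with $\lambda(k)=a\cdot k$ on $\Gamma_1$. The difference then factors through $u$.

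For $\lambda\in\Gamma^*$ and $b\in\Z^N$, define
$$
\mathcal S(\lambda,b)=\sum_{k\in\Gamma/n\Gamma}\zeta^{\lambda(k)}q^{Q(k)}\prod_th_t(k_t+b_t).
$$
When $n$ is large, $\Gamma/n\Gamma$ is the set of those $k\in(\Z/n)^N$ for which $u(k)$ is in the image of $L-1$. Expand $\Psi(a,-b)$ in monomials and apply Lemma~\ref{lem:Weil}. With $\lambda$, $a$, $g$ as in (c), we obtain
\begin{equation}
\label{eq:SumTrace}
\Tr\big(U^g\,\Psi(a,-b)\,U^{-g}\,\widehat L\big)\doteq\mathcal S(\lambda,b)\,\Tr\widehat L.
\end{equation}

\subsection{The identity}

Let $\gamma_1,\dots,\gamma_r$ be a basis of $\Gamma$, with dual basis $\lambda_1,\dots,\lambda_r$. Lemma~\ref{lem:Interpolation} extends the summand of $\mathcal S(0,0)$ to the meromorphic function
$$
F(k)=e^{2\pi iQ(k)/n}\prod_th_t(k_t)
$$
on $\Gamma\otimes\C$. For a subset $A\subset\{1,\dots,r\}$, let $\Pi_A$ be the set of $k'\in\Gamma\otimes\C$ such that $\operatorname{Re}\lambda_j(k')=\frac34$ for $j\in A$, and $\operatorname{Re}\lambda_j(k')=-\frac14$ for $j\notin A$. We integrate over these contours with the form $dk'=d\lambda_1\wedge\dots\wedge d\lambda_r$.

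Temporarily regard $q$, $y_t$, $w_t$ as indeterminates. Let $\mathcal A$ be the ring obtained from
$$
\Z[q^{\pm1},y_t^{\pm1},w_t^{\pm1}][Z_1'^{\pm1},\dots,Z_r'^{\pm1}]
$$
by inverting all the elements $w_t\zeta^{k'_t+j}-1$ with $j\in\Z$. Here $Z'_j$ stands for $e^{4\pi i\lambda_j(k')/n}$, so that $\zeta^{k'_t}$ is a monomial in the $Z'_j$. Once the parameters are given their values, each element of $\mathcal A$ becomes a function of $k'$.

\begin{lem}
\label{lem:Integral}
Fix $g\in\mathcal A$. For $n$ large, $g/F$ is holomorphic in the tube $-\frac14\leq\operatorname{Re}\lambda_j(k')\leq\frac34$, where it decays exponentially at infinity, and
$$
\bigg|\int_{\Pi_\varnothing}\frac{g(k')}{F(k')}\,dk'\bigg|\leq n^C\exp\Big(-\frac n{4\pi}\sum_t\vol(\theta_t,\eta_t)\Big).
$$
\end{lem}

\begin{proof}
Write $\operatorname{Im}k'=-\frac n{4\pi}\xi$, with $\xi\in\Gamma\otimes\R\subset\R^N$. In the tube, $w_t\zeta^{k'_t+j}$ has argument $\eta_t+O(1/n)$. The denominators of $g$ are therefore bounded away from zero, and $|g|\leq Ce^{C|\xi|}$. Because $Q$ is real and $\operatorname{Re}k'$ is bounded, the modulus of $e^{2\pi iQ(k')/n}$ is $e^{O(|\xi|)}$. By Lemma~\ref{lem:Interpolation}(1),
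$$
|g/F|\leq n^C\exp\Big(\frac n{4\pi}\sum_tG_t(\xi_t)+C|\xi|\Big).
$$
The function $\sum_t\big(G_t(\xi_t)+\vol(\theta_t,\eta_t)\big)$ is nonpositive and tends linearly to $-\infty$. For $n$ large it absorbs the term $C|\xi|$, and the result follows.
\end{proof}

Set $\iota=i^{n+2}$, and
$$
\mathfrak c=\sum_{\kappa\in\Gamma_1/2\Gamma_1}\iota^{Q_0(\kappa)}\prod_{t\,:\,\kappa_t\text{ odd}}\omega_t.
$$
The terms are well defined, since the formula for $B$ shows that it is integer-valued on $\Gamma_1$, where $Q=Q_0$.

\begin{prop}
\label{prop:Reciprocity}
There is a finite set $\mathcal K\subset\Gamma^*\times\Z^N$, and there are elements $g_{\lambda,b}\in\mathcal A$, all depending only on $\Omega$, $L$ and the $c_t$, such that for $n$ large
$$
\sum_{(\lambda,b)\in\mathcal K}\mathcal S(\lambda,b)\int_{\Pi_\varnothing}\frac{g_{\lambda,b}(k')}{F(k')}\,dk'=\pm\Big(\frac n2\Big)^r\,2^{\operatorname{rank}\Gamma_2}\,\mathfrak c.
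$$
\end{prop}

\begin{proof}
The left-hand side will be obtained from the Cauchy kernel of the diagonal $k=k'$ by removing its poles one at a time. The right-hand side will be the resulting residue.

\medskip\noindent\emph{Step 1: an algebraic construction.}
In this step the parameters are indeterminates. Introduce variables $Z_j$, standing for $\zeta^{\lambda_j(k)}$. In the field of rational functions, consider
$$
R=\bigcup_{m\geq0}d_m^{-1}\,\mathcal A[Z_1^{\pm1},\dots,Z_r^{\pm1}],\qquad\text{where}\quad d_m=\prod_t\prod_{j=1}^m(w_t\zeta^{k_t+j}-1).
$$
By \eqref{eq:Recursion}, the products $g(k,k')F(k)$ with $g\in R$ are exactly the $\mathcal A$--linear combinations of the summands of the $\mathcal S(\lambda,b)$.

By \eqref{eq:Recursion} and (a), the ratio $\varrho_i(k)=F(k+\gamma_i)/F(k)$ is a rational function of the $Z_j$. The same rational function of the $Z'_j$ gives $\varrho_i(k')$, which is a unit of $\mathcal A$. Define
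$$
T_ig(k,k')=g(k+\gamma_i,k'+\gamma_i)\,\frac{\varrho_i(k)}{\varrho_i(k')}.
$$
These operators commute with each other. They preserve $R$, because translation by $\gamma_i$ sends a summand of some $\mathcal S(\lambda,b)$ to a multiple of another one. They also commute with multiplication by
$$
\delta_j=1-Z'_j/Z_j.
$$

For $J\subset\{1,\dots,r\}$, set $R_J=\big(\prod_{j\in J}\delta_j\big)^{-1}R$. Let $C^p=\bigoplus_{|J|=p}R_J$, and let $\partial\colon C^p\to C^{p+1}$ be the alternating sum of the inclusions. This is the Koszul complex of $\delta_1,\dots,\delta_r$ with coefficients in $R$. The $\delta_j$ form a regular sequence in $\mathcal A[Z_1^{\pm1},\dots,Z_r^{\pm1}]$, and $R$ is an increasing union of free modules over this ring. The complex is therefore exact in degrees less than $r$.

Consider $K=(\delta_1\cdots\delta_r)^{-1}\in C^r$. Write $\varrho_i=P/d_m$, where $P$ is a Laurent polynomial. Then
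$$
(T_i-1)K=\frac{P(k)\,d_m(k')-P(k')\,d_m(k)}{d_m(k)\,d_m(k')\,\varrho_i(k')}\,K.
$$
The numerator lies in the ideal generated by the $\delta_j$, so $(T_i-1)K\in\partial C^{r-1}$.

On $\bigwedge^\bullet\Z^r\otimes C^\bullet$, consider $\nabla=\sum_i\varepsilon_i\wedge(T_i-1)$, where the $\varepsilon_i$ form the standard basis of $\Z^r$. We have $\nabla^2=0$ and $\nabla\partial=\partial\nabla$. There exist elements $g^p\in\bigwedge^p\Z^r\otimes C^{r-p}$, for $0\leq p\leq r$, such that
\begin{equation}
\label{eq:Staircase}
g^0=K,\qquad\partial g^p=\nabla g^{p-1}.
\end{equation}
Indeed, we have just shown that $g^1$ exists. For $p\geq1$, the relation $\partial\nabla g^p=\nabla^2g^{p-1}=0$ and exactness provide $g^{p+1}$.

Denote the components of $g^p$ by $g_{H,J}\in R_J$, where $|H|=p$ and $|J|=r-p$. The last element $g^r$ has a single component $\Delta\in R$. Writing $\Delta\, F(k)$ as a linear combination of summands defines the set $\mathcal K$ and the coefficients $g_{\lambda,b}$.

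\medskip\noindent\emph{Step 2: evaluation.}
Now give the parameters their values. For $g\in R_J$ and $A\subset\{1,\dots,r\}$, set
$$
\mathcal I_A(g)=\sum_{A'\subset A}(-1)^{|A-A'|}\sum_{k\in\Gamma/n\Gamma}F(k)\int_{\Pi_{A'}}\frac{g(k,k')}{F(k')}\,dk'.
$$
The zeros of $\delta_j$ are at points where $\lambda_j(k')\in\frac12\Z$, and the contours stay away from them. Only finitely many elements $g$ will be used, so Lemma~\ref{lem:Integral} ensures convergence for $n$ large. These functionals have two properties.
\begin{enumerate}
\item[(i)] If $g\in R_J$ and $A\not\subset J$, then $\mathcal I_A(g)=0$. This is Cauchy's theorem in a variable $\lambda_j(k')$ with $j\in A-J$.
\item[(ii)] If $i\notin A$, then $\mathcal I_A(T_ig-g)=\mathcal I_{A\cup\{i\}}(g)$. This follows by translating both $k$ and $k'$ by $\gamma_i$.
\end{enumerate}

For $1\leq p\leq r$, take $H=\{1,\dots,p\}$, $J=\{p,\dots,r\}$ and $A=J-\{p\}$. The corresponding component of \eqref{eq:Staircase} is
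$$
\sum_{j\in J}\pm\,g_{H,J-\{j\}}=\sum_{i\in H}\pm\,(T_i-1)\,g_{H-\{i\},J}.
$$
Apply $\mathcal I_A$. By (i), only the term $j=p$ remains on the left. By (ii) and (i), only the term $i=p$ remains on the right. Hence
$$
\mathcal I_A(g_{H,A})=\pm\,\mathcal I_J(g_{H-\{p\},J}).
$$
Combining these equalities for $p=1,\dots,r$, we conclude that
$$
\mathcal I_\varnothing(\Delta)=\pm\,\mathcal I_{\{1,\dots,r\}}(K).
$$
The number $\mathcal I_\varnothing(\Delta)$ is the left-hand side of the proposition.

\medskip\noindent\emph{Step 3: the residue.}
For fixed $k$, the factor $\delta_j^{-1}$ has simple poles at the points $\lambda_j(k')\in\lambda_j(k)+\frac n2\Z$, with residue $-n/(4\pi i)$. One of them lies between the two contours exactly when $\lambda_j(k)\equiv0$ or $\frac{n+1}2$ modulo $n$. It is then located at $0$ or $\frac12$, respectively. Therefore
$$
\mathcal I_{\{1,\dots,r\}}(K)=\Big(-\frac n2\Big)^r\sum_\gamma\frac{F\big(\frac{n+1}2\gamma\big)}{F\big(\frac12\gamma\big)},
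$$
where $\gamma$ ranges over the sums of distinct basis vectors of $\Gamma$. These represent $\Gamma/2\Gamma$.

In each quotient, the Gaussian factors contribute
$$
\exp\Big(\frac{2\pi i}n\,\frac{(n+1)^2-1}4\,Q(\gamma)\Big)=\iota^{Q(\gamma)}.
$$
The function $h_t$ contributes $1$ if the $t$--th coordinate of $\gamma$ in $\Z^N$ is even, since $h_t$ is $n$--periodic on $\Z$. It contributes $\omega_t$ if this coordinate is odd, by Lemma~\ref{lem:Interpolation}(2). By (b), the resulting term depends only on the component of $\gamma$ in $\Gamma_1/2\Gamma_1$. The sum is thus $2^{\operatorname{rank}\Gamma_2}\mathfrak c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Product}}

The number $\mathfrak c$ could vanish, but this can be corrected by a small change of roots.

\begin{lem}
\label{lem:Parity}
For $j\in\{0,1\}^N$, consider the roots
$$
y'_t=q^{\sum_{s<t}j_s\pair{c_s}{c_t}}\,y_t,\qquad w'_t=q^{j_t}w_t,
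$$
and the associated $\Psi'$ and $\mathfrak c'$. Then $\Psi\doteq\Psi'\,U^{u(j)/2}$. For each $n$, one can choose $j$ so that $|\mathfrak c'|\geq1/C$.
\end{lem}

\begin{proof}
By \eqref{eq:Cyclic}, we have $f_{y,w}(Z)\doteq f_{y,qw}(Z)\,Z^{1/2}$ and $f_{y,w}(qZ)\doteq f_{qy,w}(Z)$. The first statement follows by moving the operators $U^{j_sc_s/2}$ to the right.

For the second one, let $\Omega'=u(\Z^N)$. Consider the algebra spanned by symbols $W^p$, $p\in\Omega'$, with
$$
W^pW^{p'}=\iota^{\pair p{p'}}W^{p+p'},\qquad W^{2p}=1.
$$
Since $\iota^4=1$, it has a basis indexed by $\Omega'/2\Omega'$. The coefficient of $1$ in
$$
P=(1+\omega_1W^{c_1})(1+\omega_2W^{c_2})\cdots(1+\omega_NW^{c_N})
$$
is $\mathfrak c$, because $u(k)\in2\Omega'$ exactly when $k\in\Gamma_1+2\Z^N$. Each factor is invertible, as $\omega_t^2\neq1$. Thus $P\neq0$, and $PW^{u(j)}$ has a nonzero coefficient of $1$ for some $j\in\{0,1\}^N$.

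We now use Lemma~\ref{lem:Interpolation}(3), together with the relations
$$
1+\omega^{-1}W^c=\omega^{-1}(1+\omega W^c)W^c,\qquad W^{c_s}W^{c_t}=(-1)^{\pair{c_s}{c_t}}W^{c_t}W^{c_s}.
$$
They show that the product $P'$ associated to the new roots is a nonzero multiple of $PW^{u(j)}$. Hence $\mathfrak c'\neq0$. As $n$ varies, $\iota$ and the $\omega_t$ take finitely many values, and so does $\mathfrak c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Product}]
We will use the relation
\begin{equation}
\label{eq:Move}
\Tr\big(U^v\,\Psi\,U^{v'}\widehat L\big)\doteq\Tr\big(U^{v+L^{-1}v'}\,\Psi\,\widehat L\big).
\end{equation}
With Lemma~\ref{lem:Parity}, it allows us to assume that $|\mathfrak c|\geq1/C$, at the cost of enlarging $\mathcal V$.

For each $(\lambda,b)\in\mathcal K$, fix $a$ and $g$ as in (c). Let $B$ bound all these vectors $a$ and $b$, and let $a^0$ be provided by Lemma~\ref{lem:Clearing}. We apply Proposition~\ref{prop:Reciprocity} to the roots $(\zeta^{a^0_t}y_t,w_t)$. These have the same angles as before, and the same $\mathfrak c$ by Lemma~\ref{lem:Interpolation}(3). It is essential here that $\mathcal K$ does not depend on the roots.

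The right-hand side of the proposition is bounded below, and Lemma~\ref{lem:Integral} bounds the integrals from above. One of the sums $\mathcal S(\lambda,b)$ for the new roots therefore has modulus at least
$$
n^{-C}\exp\Big(\frac n{4\pi}\sum_t\vol(\theta_t,\eta_t)\Big).
$$
By \eqref{eq:SumTrace} and the inequality $|\Tr\widehat L|\geq1$, the same lower bound holds for
$$
\big|\Tr\big(U^g\,\Psi(a^0+a,-b)\,U^{-g}\,\widehat L\big)\big|.
$$
By Lemma~\ref{lem:Clearing} with $M=1$, and by \eqref{eq:Move}, this trace is a linear combination with bounded coefficients of traces $\Tr(U^v\Psi\widehat L)$, where $v$ ranges over a finite set independent of $n$.
\end{proof}

\section{Growth of the intertwiners}
\label{sect:Growth}

We return to the surface. Let $\alpha$ be an angle structure, and let $\alpha_t$, $\theta_t$, $\e,$ be as in Lemma~\ref{lem:Lift}. Each flip accounts for $\frac{d^3-d}6$ mutations, so that
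$$
\sum_{t=1}^N\vol(\theta_t,\eta_t)=\frac{d^3-d}6\vol(\alpha).
$$

We use $\alpha$ to make the choices in Lemma~\ref{lem:Factorization}. Take $g\in\Omega$ at bounded distance from the image of $\frac n{4\pi}\alpha_0$, and take $w_t=e^{i\eta_t+O(1/n)}$. By induction on $t$, for each fixed $u$,
$$
Y_t(u)=e^{i\pair{\alpha_t}u+O(1/n)}.
$$
In particular, $(y_t,w_t)$ are roots of $x_t$ with angles $(\theta_t,\eta_t)$.

The last property in Lemma~\ref{lem:Lift} shows that the $n$--th root of unity $Y_N(Lu)/Y_0(u)$ is $e^{O(1/n)}$. It is thus $q^{\lambda(u)}$, for a homomorphism $\lambda\colon\Omega\to\Z$ in a finite set independent of $n$. Consequently
\begin{equation}
\label{eq:Final}
\Lambda\doteq\Psi\,\widehat L\,U^{v_0},
\end{equation}
with $v_0$ in a finite subset of $\Omega\otimes\Q$ independent of $n$. The initial conjugation by $U^g$ changes neither the Hilbert norm of $\Lambda^k$ nor the numbers $|\Tr(U^v\Lambda)|$.

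\begin{proof}[Proof of Theorem~\ref{thm:Trace}]
By \eqref{eq:Final}, $\Tr(U^v\Psi\widehat L)\doteq\Tr(U^{v-v_0}\Lambda)$. The result follows from Theorem~\ref{thm:Product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Norm}]
Multiplying $\alpha$ by a number slightly less than $1$ gives an angle structure of nearly the same volume. We can therefore assume that $\theta_t<\pi$ for all $t$. Let $\|\cdot\|_2$ denote the operator norm for the Hilbert structure of $V$.

We first show that any product $\Psi$ whose roots have angles $0\leq\eta_t\leq\theta_t<\pi$ satisfies
\begin{equation}
\label{eq:Hilbert}
\liminf_{n\to\infty}\frac{4\pi}n\log\|\Psi\|_2\geq\sum_t\vol(\theta_t,\eta_t).
\end{equation}
Let $a^0$ and $C$ be given by Lemma~\ref{lem:Clearing} for $B=1$. For a small $\varepsilon>0$, set $M=\lfloor\varepsilon n/4\pi\rfloor$ and
$$
\Psi'=\Psi\big(Ma^0,(-M,\dots,-M)\big).
$$
Then $\|\Psi'\|_2\leq C^M\|\Psi\|_2$. On the other hand, $\Psi'$ is the product associated to roots with angles $(\theta_t+\varepsilon a^0_t,\eta_t+\varepsilon)$. These angles satisfy the strict inequalities of \S \ref{sect:Reciprocity}, because $a^0_t\geq2$. Apply Theorem~\ref{thm:Product} to $\Psi'$ with $L=\Id$, and recall that $\dim V$ is a fixed power of $n$. We obtain
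$$
\liminf_{n\to\infty}\frac{4\pi}n\log\|\Psi\|_2\geq\sum_t\vol(\theta_t+\varepsilon a^0_t,\eta_t+\varepsilon)-\varepsilon\log C.
$$
Letting $\varepsilon$ tend to $0$ proves \eqref{eq:Hilbert}.

Next fix $k\geq1$. Conjugation by the unitary operator $\widehat LU^{v_0}$ sends $f_t(U^{c_t})$ to $f_t(\zeta^{\pair{v_0}{c_t}}U^{Lc_t})$, and $\zeta^{\pair{v_0}{c_t}}$ is a bounded integer power of $q$. By \eqref{eq:Final}, $\Lambda^k$ is therefore a product of $kN$ cyclic dilogarithms followed by a unitary operator, with each pair of angles $(\theta_t,\eta_t)$ repeated $k$ times. By \eqref{eq:Hilbert},
\begin{equation}
\label{eq:Powers}
\liminf_{n\to\infty}\frac{4\pi}n\log\|\Lambda_n^k\|_2\geq k\,\frac{d^3-d}6\vol(\alpha).
\end{equation}

Finally, consider norms as in the statement. Up to a bounded scalar factor, each $U^v$ is a product of at most $n|I|$ generators $\rho(X_j)$. Hence $\|U^v\|\leq C_0^n$, for a constant $C_0$ independent of $v$ and $n$. Expanding $\Lambda^k$ in the basis of the $U^v$, we find
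$$
\|\Lambda^k\|_2\leq\dim V\cdot\max_v\big|\Tr(U^v\Lambda^k)\big|\leq(\dim V)^2\,C_0^n\,\|\Lambda\|^k.
$$
Combined with \eqref{eq:Powers}, this gives
$$
\liminf_{n\to\infty}\frac{4\pi}n\log\|\Lambda_n\|\geq\frac{d^3-d}6\vol(\alpha)-\frac{4\pi\log C_0}k.
$$
Since $k$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
Statements (1) and (3) follow from Lemmas~\ref{lem:Geometric} and \ref{lem:Veering}, respectively. For (2), Lemma~\ref{lem:Size} and \eqref{eq:Final} give
$$
\limsup_{n\to\infty}\frac{4\pi}n\log\|\Lambda_n^k\|_2\leq kNv_3.
$$
When all tetrahedra are regular, $Nv_3=\frac{d^3-d}6\volh(M_\phi)$, and this upper bound agrees with \eqref{eq:Powers}.
\end{proof}

\section{Two conjectures}
\label{sect:Conjectures}

Two questions are left open by our method.

The first is the upper bound. Changing the triangulation $\tau$ conjugates $\Lambda_n$ by a fixed number of cyclic dilogarithms and unitary operators, provided that the character is defined for the flips involved. This changes $\frac1n\log\|\Lambda_n^k\|_2$ by an amount that is bounded independently of $k$, so the growth rate in $k$ is an invariant of $\phi$ and of the character.

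\begin{con}
\label{con:Norm}
For every pseudo-Anosov diffeomorphism $\phi$ and every invariant character,
$$
\lim_{k\to\infty}\frac1k\liminf_{n\to\infty}\frac{4\pi}n\log\|\Lambda_n^k\|_2=\frac{d^3-d}6\volh(M_\phi).
$$
\end{con}

Corollary~\ref{cor:Main} proves one inequality when there is a geometric layered triangulation, and equality when its tetrahedra are regular. By \eqref{eq:Powers}, the conjecture implies the inequality $\vol(\alpha)\leq\volh(M_\phi)$, which is a case of a conjecture of Casson on angle structures.

The second question is whether the limits in $k$ and $n$ can be exchanged. Our argument does not give this, because the degrees of the polynomials in Lemma~\ref{lem:Clearing} grow with $k$.

\begin{con}
\label{con:Spectral}
For $\phi$ pseudo-Anosov and for the character defined by the hyperbolic metric of $M_\phi$, the spectral radius $r_n$ of $\Lambda_n$ satisfies
$$
\lim_{n\to\infty}\frac{4\pi}n\log r_n=\frac{d^3-d}6\volh(M_\phi).
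$$
\end{con}

For $d=2$, the lower bound in this statement would follow from \eqref{eq:BWY}.

\end{document}
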